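\documentclass[12pt,a4paper]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm, hyperref}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}{Definition}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\relint}{relint}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}

\begin{document}

\title[Intersecting by rays with any number of parts]{Tverberg-type theorems for intersecting by rays with any number of parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Tverberg's theorem, dual Tverberg theorem, rays, Brouwer's theorem}
\subjclass[2020]{52A20, 52A35, 52C35}

\begin{abstract}
Karasev's Tverberg-type theorems on rays and convex sets in $\R^d$ require the number of parts $r$ to be a prime power. We remove this requirement. For arbitrary compact convex sets this costs $d-2$ additional sets. No additional sets are needed in the plane, or for pairwise disjoint sets, boxes, balls, and hyperplanes. In particular, for every $r$, any $r(d+1)$ hyperplanes in general position can be partitioned into $r$ groups that bound simplices with a common interior point.
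\end{abstract}

\maketitle

\section{Introduction}

Tverberg's theorem~\cite{tver1966} partitions any $(d+1)(r-1)+1$ points of $\R^d$ into $r$ parts whose convex hulls have a common point. This paper is about its analogues for rays and families of convex sets. They originate in the work on depth in hyperplane arrangements~\cite{ruhu1999,kar2008} and on piercing disjoint convex sets by rays~\cite{fhp2009}.

Throughout, $d$, $r$, $c$ are positive integers. Families are finite, their members are nonempty and may repeat, and a ray contains its starting point. The \emph{multiplicity} of a family is the largest number of its members with a common point.

\begin{defn}
A family of subsets of $\R^d$ is \emph{split at a point $p$} if no ray starting at $p$ meets all its members. A family is \emph{$r$-splittable} if it has $r$ pairwise disjoint subfamilies that are split at the same point.
\end{defn}

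Our starting point is the main theorem of~\cite{kar2011}.

\begin{thm*}[Karasev]
If $r$ is a prime power, then every family of $n$ compact convex sets in $\R^d$ of multiplicity at most $c$ is $r$-splittable, provided that
\begin{equation}
\label{bound}
n\ge (d+1)(r-1)+c+1.
\end{equation}
\end{thm*}

For other $r$, the best general bound we know of in the literature comes from replacing $r$ in~\eqref{bound} by the next prime power $q$. This costs $(d+1)(q-r)$ additional sets, which is at least $d+1$ and is unbounded as a function of $r$. We reduce the cost to $d-2$.

\begin{thm}
\label{general}
Let $d\ge 2$, and let $r$ be arbitrary. Every family of $n$ compact convex sets in $\R^d$ of multiplicity at most $c$ is $r$-splittable, provided that
$$
n\ge (d+1)(r-1)+c+d-1.
$$
\end{thm}

For $d=2$ this is exactly~\eqref{bound}. The next three theorems give the bound~\eqref{bound} for every $r$ in every dimension.

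\begin{thm}
\label{disjoint}
Let $\F$ be a family of $n$ compact convex sets in $\R^d$ such that among any $c+1$ of them some two are disjoint. If~\eqref{bound} holds, then $\F$ is $r$-splittable.
\end{thm}

This contains the whole case $c=1$ of pairwise disjoint sets, which is the setting of~\cite{fhp2009}. It also covers axis-parallel boxes of any multiplicity, since pairwise intersecting boxes have a common point. In particular, it covers the case $d=1$.

\begin{thm}
\label{balls}
Let $\F$ be a family of $n$ closed Euclidean balls, or a family of $n$ closed half-spaces, in $\R^d$, of multiplicity at most $c$. If~\eqref{bound} holds, then $\F$ has $r$ pairwise disjoint subfamilies that are split at the same point $p$. Moreover, $p$ lies in no member of these subfamilies.
\end{thm}

For hyperplanes we use the terminology of~\cite{kar2011}.

\begin{defn}
An open convex set is \emph{almost bounded} if no open cone lies in it. For a family $\mathcal G$ of hyperplanes, $C(\mathcal G)$ is the union of the almost bounded open cells into which $\mathcal G$ cuts $\R^d$.
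\end{defn}

\begin{thm}
\label{hyperplanes}
Let $\F$ be a family of $n$ hyperplanes in $\R^d$ of multiplicity at most $c$. If~\eqref{bound} holds, then there are pairwise disjoint subfamilies $\F_1,\ldots,\F_r\subseteq\F$ for which $C(\F_1),\ldots,C(\F_r)$ have a common point.
\end{thm}

For prime powers this is~\cite[Theorem~3]{kar2011}. We say that hyperplanes are in \emph{general position} if any $d$ of them meet in exactly one point and no $d+1$ of them meet. The following corollary extends the dual Tverberg theorem of~\cite{kar2008} (see also~\cite[Section~7.2]{baso2018}) to all $r$. It was known for prime powers and in the plane.

\begin{cor}
\label{simplices}
Any $r(d+1)$ hyperplanes in general position in $\R^d$ can be partitioned into $r$ groups of $d+1$ so that the $r$ simplices bounded by the groups have a common interior point.
\end{cor}

The closest earlier result for arbitrary $r$ is due to Schnider and Sober\'on~\cite{schso2023}. They partition $(d+1)(r-1)+1$ hyperplanes into $r$ parts so that some point has positive regression depth with respect to each part. There a single hyperplane through the point already counts as a part, so the conclusion is weaker than those of Theorem~\ref{hyperplanes} and Corollary~\ref{simplices}.

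To see how close Theorem~\ref{general} is to the truth, let $n(d,r,c)$ be the least $n$ such that every family of $n$ compact convex sets in $\R^d$ of multiplicity at most $c$ is $r$-splittable.

\begin{thm}
\label{sharp}
We always have
$$
n(d,r,c)\ge (\min\{c,d\}+1)(r-1)+c+1.
$$
Equality holds if $rc\le d$.
\end{thm}

Thus for $c\ge d\ge 2$ Theorem~\ref{general} is optimal up to an additive term $d-2$, and $n(2,r,c)=3r+c-2$ for all $r$ and all $c\ge 2$. We have not been able to decide whether~\eqref{bound} always suffices for arbitrary compact convex sets. The cases that remain open have $d\ge 3$, $c\ge 2$, $rc>d$, and $r$ not a prime power.

The proofs in~\cite{kar2008,kar2011} use equivariant cohomology, as in the topological Tverberg theorem, which is false when $r$ is not a prime power~\cite{mawa2015,bfz2019}. We keep from~\cite{kar2011} the idea of looking at the nearest points of the sets from a moving point $p$, but we use no group action. Our tool is a version of Tverberg's theorem in which both the points and the list of points allowed for use depend on a parameter (Lemma~\ref{parametric}).

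Two ingredients of that lemma are known. The first is Sarkaria's tensor construction~\cite{sar1992}, in the form given by B\'ar\'any and Onn~\cite{baon1997}. The second is the high connectivity of the part of the deleted join on which a linear functional is nonnegative. Avvakumov and Karasev~\cite{avka2026} use it to prove Tverberg's theorem for polytopes and simplicial balls; for related homological arguments see~\cite{kame2005,holm2016,wdo2025,bkz2026}. What we add is the parameter, which is then determined by Brouwer's theorem, and the geometric constructions that keep its cost low.

\section{Facts from topology and convexity}

We write $[n]=\{1,\ldots,n\}$. Simplicial complexes are finite and are identified with their geometric realizations; simplices are closed and nonempty.

Besides Brouwer's fixed point theorem, we need the fact that a join of $m$ nonempty finite sets is $(m-2)$-connected, see~\cite[Section~4.4]{mat2003}. We use it in the following form.

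\begin{lem}
\label{join}
Let $Y$ be a join of $m$ nonempty finite discrete sets, and let $0\le k\le m-1$. Every continuous map from the boundary of a $k$-dimensional ball to $Y$ extends to the ball.
\end{lem}

For a compact convex set $K$, let $\pi_K(p)$ be the point of $K$ nearest to $p$. The map $\pi_K$ is continuous, and
\begin{equation}
\label{projection}
\langle \pi_K(p)-p,\ x-p\rangle\ge |\pi_K(p)-p|^2\quad\text{for all } x\in K.
\end{equation}

\begin{defn}
A vector $v$ \emph{points from $p$ to $K$} if $\langle v,x-p\rangle>0$ for all $x\in K$.
\end{defn}

The vectors pointing from $p$ to $K$ form a convex set. If $K$ is compact and convex and $p\notin K$, then $\pi_K(p)-p$ is one of them, by~\eqref{projection}.

\begin{lem}
\label{rays}
Suppose that $v_j$ points from $p$ to $K_j$ for each $j\in J$, and that $0\in\conv\{v_j\}_{j\in J}$. Then the family $\{K_j\}_{j\in J}$ is split at $p$.
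\end{lem}

\begin{proof}
If the ray from $p$ with direction $u$ meets $K_j$, then $\langle v_j,u\rangle>0$. This cannot hold for all $j\in J$.
\end{proof}

\section{Tverberg's theorem with a parameter}

Put $N=(d+1)(r-1)$. Let $P$ be a simplicial complex, and let $a_1,\ldots,a_n:P\to\R^d$ be continuous maps. Suppose that every simplex $\sigma$ of $P$ is given a \emph{list} $A(\sigma)\subseteq[n]$, so that $A(\tau)\subseteq A(\sigma)$ whenever $\tau\subseteq\sigma$.

\begin{defn}
\label{admissible}
These data are \emph{$r$-admissible} if there is a subcomplex $P_0\subseteq P$, possibly empty, with the following two properties.

First, for every connected component $C$ of $P_0$ there is a set $J_C$ of $N+1$ indices that belong to the lists of all simplices of $C$, and the maps $a_j$, $j\in J_C$, are constant on $C$.

Second, $P$ is obtained from $P_0$ by a sequence of steps of the following two kinds, each step producing a subcomplex:
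\begin{itemize}
\item[(a)] add one new simplex $\sigma$ with $|A(\sigma)|\ge N+1+\dim\sigma$;
\item[(b)] add two new simplices, $\sigma$ and its facet $\tau$, with $|A(\tau)|\ge N+\dim\sigma$.
\end{itemize}
\end{defn}

In particular, the data are $r$-admissible, with $P_0=\emptyset$, if
\begin{equation}
\label{simple}
|A(\sigma)|\ge N+1+\dim\sigma\quad\text{for all }\sigma.
\end{equation}
The subcomplex $P_0$ and the steps (b) are needed only for Theorem~\ref{general}, where each of them saves one set.

\begin{lem}
\label{parametric}
Let the above data be $r$-admissible. Let $B\subset\R^d$ be a convex body, and let $h:B\to P$ and $F:B\times\R^d\to B$ be continuous. Then there are a simplex $\sigma$ of $P$, a point $p$ in the closure of $h^{-1}(\relint\sigma)$, pairwise disjoint sets $I_1,\ldots,I_r\subseteq A(\sigma)$, and a point $t\in\R^d$ such that
$$
F(p,t)=p\qquad\text{and}\qquad t\in\bigcap_{i=1}^r\conv\{a_j(h(p))\}_{j\in I_i}.
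$$
\end{lem}

\begin{proof}
For $J\subseteq[n]$ let $X(J)$ be the join of the discrete sets $\{j\}\times[r]$, $j\in J$, and put $X=X([n])$. A point of $X$ is a nonnegative $n\times r$ matrix $\alpha=(\alpha_{ji})$ with total sum $1$ and at most one nonzero entry in each row.

Take vectors $u_1,\ldots,u_r\in\R^{r-1}$ whose only linear relation, up to a factor, is $u_1+\dots+u_r=0$. For $x\in P$ and $\alpha\in X$ put
$$
b_{ji}(x)=(a_j(x),1)\otimes u_i\in\R^N,
$$
$$
\Phi(x,\alpha)=\sum_{j,i}\alpha_{ji}b_{ji}(x),\qquad
T(x,\alpha)=\sum_{j,i}\alpha_{ji}a_j(x).
$$
Let $D$ be the unit ball of $\R^N$ and $S$ its boundary sphere. (If $r=1$, then $D$ is a point and $S$ is empty.) Fix $\varepsilon>0$. We are going to construct a continuous map $g:P\times D\to X$ such that
\begin{gather}
\label{carrier}
g(\sigma\times D)\subseteq X(A(\sigma))\quad\text{for every simplex }\sigma,\\
\label{positive}
\langle y,\Phi(x,g(x,y))\rangle\ge-\varepsilon\quad\text{for all }(x,y)\in P\times S.
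\end{gather}

\emph{Construction over the sphere.} Take a subdivision of $P$ and a triangulation of $S$. The products $e=\sigma'\times\eta$ of their simplices are the closed cells of a decomposition of $P\times S$. We take them so small that each function $\langle y,b_{ji}(x)\rangle$ varies by at most $\varepsilon$ on each cell. Let $\sigma_e$ be the smallest simplex of $P$ containing $\sigma'$, and put
$$
W_j(e)=\{(j,i): \langle y,b_{ji}(x)\rangle\ge 0\text{ for some }(x,y)\in e\}.
$$
This set is nonempty because $\sum_i b_{ji}(x)=0$. Let $Y(e)\subseteq X(A(\sigma_e))$ be the join of the sets $W_j(e)$ over $j\in A(\sigma_e)$. If $e'$ is a face of $e$, then $Y(e')\subseteq Y(e)$. We shall arrange that $g(e)\subseteq Y(e)$ for all $e$. This gives~\eqref{positive}, and it gives $g(\sigma\times S)\subseteq X(A(\sigma))$ for all $\sigma$.

Let $C$ be a component of $P_0$. For $\sigma'\subseteq C$ and $j\in J_C$, the set $W_j(\sigma'\times\eta)$ depends only on $j$ and $\eta$. Denote the join of these $N+1$ sets by $Y_C(\eta)$. By Lemma~\ref{join} and induction on $\dim\eta$, there is a map $g_C:S\to X(J_C)$ with $g_C(\eta)\subseteq Y_C(\eta)$ for all $\eta$. By the same lemma it extends to $g_C:D\to X(J_C)$. Put $g(x,y)=g_C(y)$ on $C\times D$. Then $g(e)\subseteq Y(e)$ for the cells of $P_0\times S$, and~\eqref{carrier} holds over $P_0$.

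By Definition~\ref{admissible}, every simplex $\sigma$ not in $P_0$ has $|A(\sigma)|\ge N+\dim\sigma$. So each remaining cell $e$ satisfies
$$
\dim e\le\dim\sigma_e+N-1\le|A(\sigma_e)|-1.
$$
Lemma~\ref{join} extends $g$ over these cells, in order of increasing dimension, with $g(e)\subseteq Y(e)$.

\emph{Construction over the ball.} Now $g$ is defined on $(P\times S)\cup(P_0\times D)$. We follow the steps of Definition~\ref{admissible}, maintaining~\eqref{carrier}.

In a step (a), the map $g$ is already defined on the boundary of the ball $\sigma\times D$ and sends it to $X(A(\sigma))$. This ball has dimension $N+\dim\sigma\le|A(\sigma)|-1$, so Lemma~\ref{join} gives the extension.

A step (b) with $A(\tau)\ne A(\sigma)$ can be replaced by two steps (a), adding first $\tau$ and then $\sigma$. Suppose that $A(\tau)=A(\sigma)$. The part of the convex body $\sigma\times D$ on which $g$ is already defined is its boundary with the relative interior of the facet $\tau\times D$ removed. The body retracts onto this part, by central projection from a point just beyond the centre of that facet. Define $g$ on $\sigma\times D$ by composing with the retraction. The values lie in $X(A(\sigma))=X(A(\tau))$, so~\eqref{carrier} holds for both new simplices.

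\emph{The fixed point.} For $(p,y)\in B\times D$ write $x=h(p)$ and $\alpha=g(x,y)$. By Brouwer's theorem the map
$$
(p,y)\mapsto\bigl(F(p,T(x,\alpha)),\ \pi_D(y-\Phi(x,\alpha))\bigr)
$$
has a fixed point $(p,y)$. If $y\notin S$, then $\Phi(x,\alpha)=0$. If $y\in S$, then $\Phi(x,\alpha)=-\lambda y$ with $\lambda\ge0$, and~\eqref{positive} gives $\lambda\le\varepsilon$. So for every $\varepsilon>0$ there are $p$, $\alpha$ and a simplex $\sigma$ with
$$
h(p)\in\relint\sigma,\quad \alpha\in X(A(\sigma)),\quad F(p,T(h(p),\alpha))=p,\quad |\Phi(h(p),\alpha)|\le\varepsilon.
$$

Let $\varepsilon\to0$ along a sequence for which $\sigma$ is constant and $p$ and $\alpha$ converge, and keep the same letters for the limits. Then $p$ is in the closure of $h^{-1}(\relint\sigma)$, $\Phi(h(p),\alpha)=0$, and $F(p,t)=p$ for $t=T(h(p),\alpha)$. By the choice of the $u_i$, the $r$ vectors
$$
\sum_j\alpha_{ji}\,(a_j(h(p)),1),\qquad i\in[r],
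$$
are equal. Their sum is $(t,1)$, so each of them is $\frac1r(t,1)$. The sets $I_i=\{j:\alpha_{ji}>0\}$ have the required properties.
\end{proof}

\section{Proof of Theorem~\ref{general}}

Let the family be $K_1,\ldots,K_n$. The hypothesis says that $n-c\ge N+d-1$.

By compactness, sufficiently small neighborhoods of the sets $K_j$ still have multiplicity at most $c$. So we can choose convex polytopes $L_1,\ldots,L_n$ of multiplicity at most $c$, with $K_j$ in the interior of $L_j$. Let $B$ be a cube containing all $L_j$ in its interior. Let $P$ be a triangulation of $B$ in which every $L_j$ is a subcomplex, and put
$$
A(\sigma)=\{j:\sigma\not\subseteq L_j\}.
$$
These lists increase with $\sigma$. If $j\in A(\sigma)$, then $\relint\sigma$ misses $L_j$. Hence $\sigma$ misses the interior of $L_j$, and so it misses $K_j$.

Let $P_0$ be the set of points that belong to exactly $c$ polytopes $L_j$. It is a subcomplex. Its components are the nonempty $c$-fold intersections of the $L_j$, since these are convex and pairwise disjoint.

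Next we construct continuous maps $a_j:B\to\R^d$ such that
\begin{itemize}
\item[(i)] $a_j(p)$ points from $p$ to $K_j$ whenever $p\notin K_j$;
\item[(ii)] $a_j$ is constant on each component of $P_0$ disjoint from $L_j$;
\item[(iii)] $a_j(p)=\pi_{K_j}(p)-p$ for $p\in\partial B$.
\end{itemize}
Start with the map $\pi_{K_j}(p)-p$. If a component $C$ of $P_0$ is disjoint from $L_j$, then by strict separation there is a single vector $w_C$ that points to $K_j$ from all points of a neighborhood $U_C$ of $C$. Take these neighborhoods pairwise disjoint and contained in the interior of $B$. On $U_C$ put
$$
a_j(p)=\chi_C(p)\,w_C+(1-\chi_C(p))(\pi_{K_j}(p)-p),
$$
where $\chi_C:B\to[0,1]$ is continuous, equals $1$ on $C$, and has support in $U_C$. This gives (i)--(iii).

We check that the data are $r$-admissible. Each component of $P_0$ is disjoint from $n-c\ge N+1$ of the polytopes, so (ii) gives the first condition of Definition~\ref{admissible}. A simplex $\sigma$ not in $P_0$ lies in at most $c-1$ polytopes, hence
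\begin{equation}
\label{level}
|A(\sigma)|\ge n-c+1\ge N+d.
\end{equation}

Consider the following graph. Its vertices are the $d$-simplices not in $P_0$ and a root, which stands for the exterior of $B$. Its edges are the $(d-1)$-simplices not in $P_0$, each joining the two regions on its sides. This graph is connected. Indeed, $P_0$ is a union of pairwise disjoint convex polytopes and $d\ge2$, so the open set $\R^d\setminus P_0$ is connected: a path can go around each polytope along the boundary of its small neighborhood. A generic polygonal path in this open set avoids the $(d-2)$-skeleton of $P$, and so it gives a walk in the graph.

Fix a spanning tree. For a $d$-simplex $\sigma$ not in $P_0$, let $\tau(\sigma)$ be its facet that is the first edge of the path from $\sigma$ to the root in the tree. Starting from $P_0$, add all missing simplices of dimension at most $d-1$ except the edges of the tree, in order of increasing dimension. By~\eqref{level} these are steps (a). Then add the pairs $\sigma,\tau(\sigma)$ in order of decreasing distance from the root in the tree. When the turn of $\sigma$ comes, all its proper faces other than $\tau(\sigma)$ are present. By~\eqref{level} these are steps (b). So the data are $r$-admissible.

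Apply Lemma~\ref{parametric} with $h$ the identity and $F(p,t)=\pi_B(p+t)$. We obtain a point $p\in\sigma$, disjoint sets $I_1,\ldots,I_r\subseteq A(\sigma)$, and a vector $t$ with
$$
\pi_B(p+t)=p,\qquad t\in\conv\{a_j(p)\}_{j\in I_i}\quad(i\in[r]).
$$
If $p$ is an interior point of $B$, the first equality gives $t=0$. If $p\in\partial B$, then by (iii) the point $p+t$ is a convex combination of points $\pi_{K_j}(p)\in B$. So $p+t\in B$, and again $t=0$.

For $j\in A(\sigma)$ we have $p\notin K_j$. By (i) and Lemma~\ref{rays}, each of the families $\{K_j\}_{j\in I_i}$ is split at $p$. \qed

\section{Proof of Theorem~\ref{disjoint}}

Two disjoint compact convex sets are split at every point of a hyperplane that strictly separates them. This settles the case $r=1$, so let $r\ge2$. We shall find $r-1$ subfamilies that are split at a point $p$ and do not use the $c+1$ sets nearest to $p$. Two of these nearest sets will form the last subfamily, after a move of $p$.

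Let $\F=\{K_1,\ldots,K_n\}$, let $B$ be a cube containing all the sets, and fix $\delta>0$. Choose a triangulation of $B$ and continuous functions $\varphi_1,\ldots,\varphi_n$, affine on its simplices, with
$$
|\varphi_j(p)-\dist(p,K_j)|\le\delta\quad\text{for all }p\in B.
$$
Take their values at the vertices generic. Then, on each simplex, the set where any given $k+1$ of the functions coincide is empty or has dimension at most $d-k$. Subdivide the triangulation to a triangulation $P$ such that every difference $\varphi_j-\varphi_l$ has a constant sign ($+$, $-$, or $0$) on the relative interior of every simplex.

Let $s(p)$ be the $(c+1)$-th smallest of the numbers $\varphi_1(p),\ldots,\varphi_n(p)$, counted with repetitions, and put
$$
A(\sigma)=\{j:\varphi_j>s\text{ on }\relint\sigma\}.
$$
The condition $\varphi_j>s$ is open, so the lists increase with $\sigma$. On $\relint\sigma$ at most $c$ of the functions are less than $s$. If $k+1$ of them are equal to $s$ there, then $k\le d-\dim\sigma$. Hence
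$$
|A(\sigma)|\ge n-c-1-(d-\dim\sigma)\ge(d+1)(r-2)+1+\dim\sigma.
$$
This is~\eqref{simple} with $r-1$ in place of $r$.

Apply Lemma~\ref{parametric} for $r-1$ parts, with $a_j=\pi_{K_j}$, $h$ the identity, and $F(p,t)=\pi_B(t)$. The resulting point $t$ lies in $B$, so $t=p$. Put $R=[n]\setminus A(\sigma)$. The sets $R,I_1,\ldots,I_{r-1}$ are pairwise disjoint, $|R|\ge c+1$, and
\begin{equation}
\label{hull}
p\in\conv\{\pi_{K_j}(p)\}_{j\in I_i}\quad(i\in[r-1]).
\end{equation}
Since $p\in\sigma$, we also have $\varphi_l(p)\le\varphi_j(p)$ for $l\in R$ and $j\notin R$.

Let $\delta\to0$ along a sequence for which the sets $R,I_1,\ldots,I_{r-1}$ are constant and $p$ converges. The limit point, again denoted by $p$, satisfies~\eqref{hull} and
$$
\dist(p,K_j)\ge\rho:=\max_{l\in R}\dist(p,K_l)\quad\text{for all }j\notin R.
$$

By the hypothesis there are $l,m\in R$ with $K_l\cap K_m=\emptyset$. The points $\pi_{K_l}(p)$ and $\pi_{K_m}(p)$ are distinct and lie in the closed ball of radius $\rho$ about $p$. A hyperplane strictly separating $K_l$ from $K_m$ meets the open segment between these points at some point $q$. The pair $\{K_l,K_m\}$ is split at $q$, and $|q-p|<\rho$ by strict convexity of the ball.

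For $j\notin R$ put $v_j=\pi_{K_j}(p)-p$, so that $|v_j|\ge\rho>|q-p|$. By~\eqref{projection}, for every $x\in K_j$,
$$
\langle v_j,x-q\rangle\ge|v_j|^2-|v_j|\,|q-p|>0.
$$
Thus $v_j$ points from $q$ to $K_j$. By~\eqref{hull} and Lemma~\ref{rays}, the $r-1$ families $\{K_j\}_{j\in I_i}$ are also split at $q$. \qed

\section{Proof of Theorem~\ref{balls}}

Here the maps $a_j$ will be constant, and the parameter only has to record which sets are close to the point.

Let $\F=\{K_1,\ldots,K_n\}$. Choose $\delta>0$ so that the $2\delta$-neighborhoods of the sets have multiplicity at most $c$. For balls this is possible by compactness. For half-spaces it is possible because, by Farkas' lemma, an inconsistent finite system of non-strict linear inequalities stays inconsistent after a small change of its constant terms. Take continuous functions $h_j:\R^d\to[0,1]$ such that $h_j(p)=1$ if $\dist(p,K_j)\le\delta$, and $h_j(p)=0$ if $\dist(p,K_j)\ge2\delta$. Then $h=(h_1,\ldots,h_n)$ maps $\R^d$ to
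$$
P=\{x\in[0,1]^n: x\text{ has at most $c$ nonzero coordinates}\}.
$$

The standard triangulation of the cube restricts to a triangulation of $P$. Its $k$-simplices $\sigma$ correspond to chains $S_0\subsetneq\dots\subsetneq S_k\subseteq[n]$ with $|S_k|\le c$, where $S_0$ may be empty. The vertices of $\sigma$ are the indicator vectors of the sets in the chain. Put $A(\sigma)=[n]\setminus S_0$. The lists increase with $\sigma$, and $|S_0|\le c-k$, so
$$
|A(\sigma)|\ge n-c+k\ge N+1+k.
$$
Thus~\eqref{simple} holds.

For $j\in A(\sigma)$ the coordinate $x_j$ is less than $1$ on $\relint\sigma$. Therefore $\dist(p,K_j)\ge\delta$ on the closure of $h^{-1}(\relint\sigma)$. So, whichever $a_j$, $B$ and $F$ we use in Lemma~\ref{parametric}, the resulting point satisfies
\begin{equation}
\label{outside}
p\notin K_j\quad\text{for all }j\in I_1\cup\dots\cup I_r.
\end{equation}

\emph{Balls.} Let $a_j$ be the centre of $K_j$, let $B$ be a ball containing all the centres, and put $F(p,t)=\pi_B(t)$. Lemma~\ref{parametric} gives $p=t\in\conv\{a_j\}_{j\in I_i}$ for all $i$. By~\eqref{outside}, for $j\in I_i$ the vector $a_j-p$ is a positive multiple of $\pi_{K_j}(p)-p$, so it points from $p$ to $K_j$. Lemma~\ref{rays} completes this case.

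\emph{Half-spaces.} Write $K_j=\{x:\langle a_j,x\rangle\ge\beta_j\}$, and take a positive number $\beta\ge\max_j\beta_j$. There are finitely many polytopes $\conv\{a_j\}_{j\in J}$, $J\subseteq[n]$. So there is $\gamma>0$ such that each of them either contains the origin or is at distance at least $\gamma$ from it. Let $B$ be the ball of radius $\beta/\gamma$ about the origin, and apply Lemma~\ref{parametric} with $F(p,t)=\pi_B(p+t)$.

By~\eqref{outside}, for $j\in I_i$ we have $\langle a_j,p\rangle<\beta_j$. Hence $a_j$ points from $p$ to $K_j$, and also $\langle t,p\rangle<\beta$. The equality $\pi_B(p+t)=p$ means that either $t=0$, or $|p|=\beta/\gamma$ and $t$ is a positive multiple of $p$. In both cases $|t|<\gamma$. By the choice of $\gamma$, we get $0\in\conv\{a_j\}_{j\in I_i}$ for all $i$, and Lemma~\ref{rays} applies again. \qed

\section{Proof of Theorem~\ref{hyperplanes} and Corollary~\ref{simplices}}

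Replace each hyperplane by the two closed half-spaces that it bounds. We obtain $2n$ half-spaces of multiplicity at most $n+c$, and~\eqref{bound} gives
$$
2n\ge(d+1)(r-1)+(n+c)+1.
$$
Theorem~\ref{balls} provides a point $p$ and $r$ disjoint families of these half-spaces, each split at $p$, with no member containing $p$. The two half-spaces of one hyperplane cover $\R^d$, so at most one of them is used. Hence the corresponding families of hyperplanes $\F_1,\ldots,\F_r$ are pairwise disjoint.

Let the $i$-th family consist of the half-spaces $\{x:\langle a_j,x\rangle\ge\beta_j\}$, $j\in I_i$. The cell of $\F_i$ containing $p$ is
$$
G_i=\{x:\langle a_j,x\rangle<\beta_j\text{ for all }j\in I_i\}.
$$
Suppose that $G_i$ contains an open cone. Then the inequalities $\langle a_j,u\rangle\le0$, $j\in I_i$, hold for a nonempty open set of vectors $u$, so for some $u$ they are all strict. The ray from $p$ with direction $-u$ then meets all half-spaces of the $i$-th family, a contradiction. Thus $p\in C(\F_i)$ for all $i$, which proves Theorem~\ref{hyperplanes}.

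For Corollary~\ref{simplices} take $c=d$, so that~\eqref{bound} becomes $n\ge r(d+1)$. Any $d$ or fewer of the hyperplanes have linearly independent normals, so each of their cells contains an open cone. Therefore every $\F_i$ has at least $d+1$ members, and by counting it has exactly $d+1$.

Since no vector $u$ has $\langle a_j,u\rangle<0$ for all $j\in I_i$, the origin is a convex combination of these $d+1$ normals. All the coefficients are positive, because any $d$ of the normals are independent. So $G_i$ is bounded, that is, it is the interior of the simplex bounded by $\F_i$. All these interiors contain $p$. \qed

\section{Proof of Theorem~\ref{sharp}}

Put $m=\min\{c,d\}$. In a subspace $\R^m\subseteq\R^d$ take $r(m+1)-1$ hyperplanes of $\R^m$ in general position, and an $m$-dimensional ball $Q$ that contains all points where $m$ of them meet. Let $\F$ consist of the sections of $Q$ by these hyperplanes and of $c-m$ copies of $Q$. This family has $(m+1)(r-1)+c$ members and multiplicity $c$.

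A subfamily containing at most $m$ sections has a common point, so it is not split at any point. There are too few sections for $r$ disjoint subfamilies to have $m+1$ each. Hence $\F$ is not $r$-splittable, which proves the lower bound.

Now let $rc\le d$. The lower bound then equals $r(c+1)$. Take $r(c+1)$ compact convex sets of multiplicity at most $c$, and divide them arbitrarily into $r$ groups of $c+1$.

For one group $K_0,\ldots,K_c$, the compact convex set $K_0\times\dots\times K_c$ misses the diagonal of $(\R^d)^{c+1}$. Strict separation gives vectors $v_0,\ldots,v_c$ with
$$
\sum_j v_j=0,\qquad \sum_j\min_{x\in K_j}\langle v_j,x\rangle>0.
$$
Adding suitable constants to the functions $\langle v_j,\cdot\rangle$, we obtain affine functions $\ell_0,\ldots,\ell_c$ with zero sum such that $\ell_j>0$ on $K_j$. By compactness, these properties persist if we slightly perturb $\ell_1,\ldots,\ell_c$ and put $\ell_0=-\ell_1-\dots-\ell_c$.

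Do this for all groups. Since $rc\le d$, we can make the gradients of the $rc$ perturbed functions linearly independent. Then all the functions of all the groups vanish at a common point $p$. In each group the gradient of $\ell_j$ points from $p$ to $K_j$, and these gradients sum to zero. By Lemma~\ref{rays}, all $r$ groups are split at $p$. \qed

\end{document}
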